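\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\DD}{\mathcal D}

\title[The Alexandrov identity in substatic manifolds]{A short proof of the Alexandrov integral identity in substatic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the integral identity of Fogagnolo-Pinamonti \cite{FP} for the Alexandrov Theorem in substatic manifolds with horizon boundary. The interior and the boundary terms are both read off from the Newton tensor of a Hessian. The same formula, applied to the homogeneous equation, shows that the constants prescribed on the horizon are well defined and positive, a fact previously obtained through a separate blow-up argument.
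\end{abstract}

\maketitle

\section{Introduction}
By Alexandrov's Theorem \cite{Ale}, round spheres are the only closed, connected, embedded hypersurfaces of $\R^n$ with constant mean curvature. Reilly \cite{Rei77,Rei82} showed that this can be proved by integration, starting from the solution to $\Delta u=-1$ that vanishes on the hypersurface. Magnanini-Poggesi \cite{MP}, working with Weinberger's P-function \cite{Wei}, turned the argument into an identity, in which the deviation of the mean curvature from a constant controls the traceless Hessian of $u$.

A natural curved setting for these questions is that of \emph{substatic} manifolds $(M,g)$. They carry a potential $f\geq0$ such that
\begin{equation}\label{Q}
Q=f\ric-\nabla\nabla f+\Delta f\,g\geq0,
\end{equation}
and they may have a minimal boundary $N=\{f=0\}$, the \emph{horizon}. Brendle \cite{Bre} proved a Heintze-Karcher inequality and an Alexandrov Theorem for a class of substatic warped products. Li-Xia \cite{LX19} extended the inequality beyond warped products by applying a Reilly-type formula to the problem
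\begin{equation}\label{torsion}
\begin{cases}
\Delta u=-1+\frac{\Delta f}{f}u&\text{in }\Omega,\\
u=c_j&\text{on }N_j,\\
u=0&\text{on }\Sigma,
\end{cases}
\end{equation}
where $\Omega$ lies between a hypersurface $\Sigma$ and some components $N_j$ of the horizon. Fogagnolo-Pinamonti \cite[Theorem 3.5]{FP} then found the substatic version of the Magnanini-Poggesi identity. In order to describe it, let $\nu$ be the outer unit normal, and set
\begin{equation}\label{ab}
a_j=\int_{N_j}\abs{\nabla f}\dd\sigma,\qquad
b_j=\int_{N_j}\abs{\nabla f}\left[\frac{\Delta f}{f}-\frac{\nabla\nabla f}{f}(\nu,\nu)\right]\dd\sigma.
\end{equation}
With a function $v$ on $\Omega$ associate the traceless tensor and the nonnegative deficit
\begin{gather}
A=\nabla\nabla v-\frac{\Delta v}{n}g-v\left(\frac{\nabla\nabla f}{f}-\frac{\Delta f}{nf}g\right),\label{A}\\
\DD_\Omega(v)=\int_\Omega\left[f\abs{A}^2+Q\left(\nabla v-\frac vf\nabla f,\nabla v-\frac vf\nabla f\right)\right]\dd\mu.\label{D}
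\end{gather}
If the union of the $N_j$ is homologous to some strictly mean-convex hypersurface $S$, then $b_j>0$, and for $c_j=\frac{n-1}{n}\,a_j/b_j$ the identity reads
\begin{equation}\label{main-intro}
\DD_\Omega(u)+\frac{n-1}{n}\frac1R\int_\Sigma f(R-\abs{\nabla u})^2\dd\sigma=\int_\Sigma f\abs{\nabla u}^2(\overline\HH-\HH)\dd\sigma.
\end{equation}
Here $\HH$ is the mean curvature of $\Sigma$, and $R$, $\overline\HH$ are the constants in \eqref{RH}. The factor $\frac{n-1}{n}$ in $c_j$ is missing from the arXiv version of \cite{FP}. It appears in the sequel \cite{BFP}, and Remark \ref{factor} shows that it is necessary.

\medskip

\emph{Our purpose is to derive both \eqref{main-intro} and the positivity of $b_j$, under no additional assumptions, from one short computation.}

\smallskip

Let us compare it with the available arguments. In \cite{FP}, the integrand of \eqref{D} arises as the divergence of a vector field with six summands, which are differentiated one by one. It can also be extracted from the formula of \cite{LX19}, or from the Bochner formula of an affine connection \cite{LX17}. The shortest derivation we know, and the closest to ours, is that of Bai-Xia \cite[Section 2]{BX}. It concerns a positive potential and zero boundary data, so that no horizon is present, and it computes two divergences whose third order terms cancel upon subtraction. As for the horizon, the integrand of $b_j$ is assumed to be positive in \cite{LX19}. In \cite[Proposition 3.2]{FP} the inequality $b_j>0$ is proved by contradiction, letting a boundary datum diverge and distinguishing two behaviours of the solutions.

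We work instead with the Newton tensor $T_\varphi=\Delta\varphi\,g-\nabla\nabla\varphi$, in terms of which $Q$, $b_j$ and $A$ are all expressed. The product rule gives in one line
\[
\dive A=Q\big(\nabla(v/f),\cdot\,\big)
\]
whenever $\Delta v-v\Delta f/f$ is constant, and a single expression for $A(\nu,\nu)$ serves on $\Sigma$ and on the horizon. We leave the value of the constant free. The value $-1$ leads to \eqref{main-intro}. The value $0$, on the region $E$ enclosed by $S$, leads to the formula
\[
b_j=\DD_E(v)+\int_S f\,\HH\,\abs{\nabla v}^2\dd\sigma,
\]
where $v$ equals $1$ on $N_j$ and $0$ on the rest of $\partial E$. This takes the place of the blow-up argument. The Hopf Lemma and the eigenvalue estimate used in \cite{FP} are not needed either: from elliptic theory we only take the Fredholm alternative and interior regularity.

The individual tools are classical. Newton tensors of Hessians go back to Reilly \cite{Rei77}, and pairing a traceless tensor with a vector field is the mechanism of the Pohozaev-Schoen identity \cite{Sch}. Our vector field is $f\nabla v-v\nabla f$, which is well known to be Killing when $f$ and $v$ are two static potentials, see e.g.\ \cite{Gui}.

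\medskip

Section \ref{sec2} contains the definitions, the solution of the Dirichlet problem and the pointwise computation. In Section \ref{sec3} we integrate, and obtain in turn the positivity of $b_j$, the main result, Theorem \ref{main}, and the accompanying Heintze-Karcher inequality.

\section{A traceless tensor and its divergence in substatic manifolds}\label{sec2}
Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\geq2$, smooth up to its possibly empty boundary $N$. It need not be complete.

\begin{definition}[Substatic manifolds with horizon boundary]
Let $f\in C^\infty(M)$ be nonnegative. We call $N$ a \emph{horizon boundary} if it is compact and minimal, $N=\{f=0\}$, $\nabla f\neq0$ along $N$, and $\nabla\nabla f/f$ has a continuous extension to $N$. If \eqref{Q} holds as well, $(M,g)$ is called \emph{substatic} with potential $f$.
\end{definition}

We assume these conditions from now on. The smooth tensor $\nabla\nabla f$ vanishes on $N$, near which $f$ can be used as a coordinate. Hence $\nabla\nabla f/f$ and $\Delta f/f$ are in fact smooth up to $N$, by Taylor's formula. Let $N_1,\dots,N_l$ be the components of $N$. We fix a possibly empty $J\subseteq\{1,\dots,l\}$ and write $N_J=\bigcup_{j\in J}N_j$.

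\begin{definition}[Homologous hypersurfaces]
A nonempty closed hypersurface $\Sigma\subset M\setminus N$ is \emph{homologous to $N_J$} if there is an open set $\Omega\subset M\setminus N$, relatively compact in $M$, with $C^{2,\alpha}$-boundary $\partial\Omega=\Sigma\sqcup N_J$. We call $\Omega$ the \emph{enclosed region}.
\end{definition}

Neither $\Sigma$ nor $\Omega$ has to be connected. However, each component of $\Omega$ has a boundary point on $\Sigma$, since otherwise it would be a proper open and closed subset of the connected manifold $M\setminus N$. We denote by $\nu$ the outer unit normal to $\partial\Omega$, by $\hh(Y,Z)=\langle\nabla_Y\nu,Z\rangle$ the second fundamental form, and by $\HH$ its trace. \emph{Strictly mean-convex} means $\HH>0$. On $N_J$ we have $\HH=0$ and $\nabla f=-\abs{\nabla f}\nu$.

We will apply the Divergence Theorem to fields that are smooth in $\Omega$, continuous on $\overline\Omega$, and whose divergence does not change sign. This is justified by integrating on $\{\mathrm{dist}(\cdot,\partial\Omega)>\varepsilon\}\cap\Omega$ and letting $\varepsilon\to0^+$: the fluxes converge by continuity, and the volume integrals by monotone convergence.

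\subsection{The Dirichlet problem}
For real constants $\lambda$ and $c_j$, $j\in J$, consider
\begin{equation}\label{pb}
\begin{cases}
\Delta v=-\lambda+\frac{\Delta f}{f}v&\text{in }\Omega,\\
v=c_j&\text{on }N_j,\\
v=0&\text{on }\Sigma.
\end{cases}
\end{equation}
In terms of
\[
w=\frac vf,\qquad V=f\nabla v-v\nabla f=f^2\nabla w,
\]
the equation becomes
\begin{equation}\label{divV}
\dive V=-\lambda f.
\end{equation}

\begin{proposition}\label{existence}
Problem \eqref{pb} has exactly one solution $v\in C^{2,\alpha}(\overline\Omega)\cap C^\infty(\Omega)$. If $\lambda$ and all the $c_j$ are positive, then $\partial_\nu v=-\abs{\nabla v}$ on $\Sigma$.
\end{proposition}
\begin{proof}
For $q$ smooth on $\overline\Omega$, the Fredholm alternative states that the map $v\mapsto(\Delta v-qv,v|_{\partial\Omega})$ from $C^{2,\alpha}(\overline\Omega)$ to $C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$ is onto if it is injective. Moreover, $v$ is smooth in $\Omega$ if $\Delta v-qv$ is, see \cite[Theorems 6.15 and 6.17]{GT}. So let $v$ solve \eqref{pb} with zero data. As $v$ is Lipschitz and $\nabla f\neq0$ on $N$, the quotient $w$ is bounded. Thus $wV=v(\nabla v-w\nabla f)$ tends to zero at $\partial\Omega$, and
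\[
0=\int_\Omega\dive(wV)\dd\mu=\int_\Omega f^2\abs{\nabla w}^2\dd\mu.
\]
Being locally constant and zero on $\Sigma$, the function $w$ vanishes. This proves injectivity.

If the data are positive, then $w\to+\infty$ at $N_J$, so $w$ attains its minimum on $\Omega\cup\Sigma$. At an interior minimum we would have $\dive V=f^2\Delta w\geq0$, against \eqref{divV}. Hence $v\geq0$, and the last claim follows since $v=0$ on $\Sigma$.
\end{proof}

\subsection{The Newton tensor and the divergence of $A$}
The tensor $T_\varphi=\Delta\varphi\,g-\nabla\nabla\varphi$ has two basic properties. First, the Ricci identity $\dive\nabla\nabla\varphi=d\Delta\varphi+\ric(\nabla\varphi,\cdot)$ says that
\begin{equation}\label{T1}
\dive T_\varphi=-\ric(\nabla\varphi,\cdot).
\end{equation}
Second, if $\varphi$ is locally constant along $\partial\Omega$, then differentiating $\nabla\varphi=(\partial_\nu\varphi)\nu$ in tangential directions and taking the trace gives
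\begin{equation}\label{T2}
\nabla\nabla\varphi|_{T\partial\Omega}=(\partial_\nu\varphi)\,\hh,\qquad T_\varphi(\nu,\nu)=\HH\,\partial_\nu\varphi.
\end{equation}
Now, $Q=T_f+f\ric$, and for a solution $v$ to \eqref{pb} the tensor \eqref{A} is
\begin{equation}\label{AT}
A=\nabla\nabla v-w\nabla\nabla f+\frac\lambda n\,g=wT_f-T_v-\frac{n-1}{n}\lambda\,g.
\end{equation}
It is continuous on $\overline\Omega$, because $wT_f=v\,(T_f/f)$.

\begin{proposition}\label{pointwise}
If $v$ solves \eqref{pb}, then in $\Omega$ we have
\begin{equation}\label{divAV}
\dive\big(A(V)\big)=f\abs{A}^2+Q(f\nabla w,f\nabla w),
\end{equation}
which is the integrand of $\DD_\Omega(v)$.
\end{proposition}
\begin{proof}
By \eqref{AT}, \eqref{T1} and $\nabla v-w\nabla f=f\nabla w$,
\[
\dive A=T_f(\nabla w,\cdot)+\ric(\nabla v-w\nabla f,\cdot)=Q(\nabla w,\cdot).
\]
The symmetric part of $\nabla V$ is $f\nabla\nabla v-v\nabla\nabla f=fA-\frac\lambda nfg$. Since $A$ is symmetric and traceless,
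\[
\dive\big(A(V)\big)=\langle A,\nabla V\rangle+(\dive A)(V)=f\abs{A}^2+Q(\nabla w,f^2\nabla w).\qedhere
\]
\end{proof}

\begin{remark}[Relation with earlier vector fields]
Identity \eqref{divAV} itself is known. For $\lambda=1$, expanding $2A(V)$ produces the six summands of the field $X$ of \cite{FP}. In the unweighted case, the field integrated in \cite{BX} equals $-A(V)-\frac{n-1}{n}\lambda V$ on solutions to \eqref{pb}. The gain comes from \eqref{AT}, which lets \eqref{T1} remove all the third derivatives before any product is expanded.
\end{remark}

\section{Integral formulas and the Alexandrov Theorem}\label{sec3}
Everything else follows by integrating \eqref{divV} and \eqref{divAV}. Recall the numbers $a_j>0$ and $b_j$ from \eqref{ab}, and note that they do not depend on $\Sigma$.

\begin{proposition}[Flux formulas]\label{flux}
Let $\Sigma$ be homologous to $N_J$, with enclosed region $\Omega$, and let $v$ solve \eqref{pb}. Then
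\begin{gather}
-\int_\Sigma f\,\partial_\nu v\dd\sigma=\lambda\int_\Omega f\dd\mu+\sum_{j\in J}c_ja_j,\label{flux1}\\
\DD_\Omega(v)+\int_\Sigma f\,\partial_\nu v\left(\HH\,\partial_\nu v+\frac{n-1}{n}\lambda\right)\dd\sigma=\sum_{j\in J}c_j\left(c_jb_j-\frac{n-1}{n}\lambda a_j\right).\label{flux2}
\end{gather}
\end{proposition}
\begin{proof}
By the definition of $V$, and by \eqref{AT} and \eqref{T2}, we have
\begin{align*}
V&=f(\partial_\nu v)\,\nu,& A(\nu,\nu)&=-\HH\,\partial_\nu v-\frac{n-1}{n}\lambda&&\text{on }\Sigma,\\
V&=c_j\abs{\nabla f}\,\nu,& A(\nu,\nu)&=c_j\frac{T_f}{f}(\nu,\nu)-\frac{n-1}{n}\lambda&&\text{on }N_j.
\end{align*}
In particular $V$ is normal, so that $\langle A(V),\nu\rangle=\langle V,\nu\rangle A(\nu,\nu)$. As $(T_f/f)(\nu,\nu)$ is the bracket in \eqref{ab}, the Divergence Theorem turns \eqref{divV} into \eqref{flux1} and \eqref{divAV} into \eqref{flux2}.
\end{proof}

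The choice $\lambda=0$ determines the sign of the horizon integrals.

\begin{proposition}\label{positive}
If some strictly mean-convex hypersurface $S$ is homologous to $N_J$, then $b_j>0$ for every $j\in J$.
\end{proposition}
\begin{proof}
On the region $E$ enclosed by $S$, let $v$ solve \eqref{pb} with $\lambda=0$, $c_j=1$, and $c_i=0$ for $i\neq j$. Then \eqref{flux2} reads
\[
b_j=\DD_E(v)+\int_Sf\,\HH\,(\partial_\nu v)^2\dd\sigma.
\]
The first term is nonnegative. The second is positive, because $\int_Sf\,\partial_\nu v\dd\sigma=-a_j\neq0$ by \eqref{flux1}.
\end{proof}

The choice $\lambda=1$ gives the theorem of Fogagnolo-Pinamonti.

\begin{theorem}[The Alexandrov integral identity]\label{main}
Let $(M,g)$ be substatic with potential $f$ and horizon boundary, and suppose that some strictly mean-convex hypersurface is homologous to $N_J$. Then the constants
\begin{equation}\label{cj}
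c_j=\frac{n-1}{n}\,\frac{a_j}{b_j},\qquad j\in J,
\end{equation}
are well defined and positive. Given any $\Sigma$ homologous to $N_J$, with enclosed region $\Omega$, let $u$ be the unique solution to \eqref{torsion} with these constants, and set
\begin{equation}\label{RH}
R=\frac{\int_\Omega f\dd\mu+\sum_{j\in J}c_ja_j}{\int_\Sigma f\dd\sigma},\qquad\overline\HH=\frac{n-1}{n}\frac1R.
\end{equation}
Then, with $\DD_\Omega$ as in \eqref{D},
\begin{equation}\label{main-id}
0\leq\DD_\Omega(u)+\frac{n-1}{n}\frac1R\int_\Sigma f(R-\abs{\nabla u})^2\dd\sigma=\int_\Sigma f\abs{\nabla u}^2(\overline\HH-\HH)\dd\sigma.
\end{equation}
If moreover $\HH\geq\overline\HH$ on $\Sigma$, then $\Sigma$ is totally umbilical and $\HH=\overline\HH$.
\end{theorem}
\begin{proof}
By Proposition \ref{positive} the $c_j$ are well defined and positive, and hence so is $R$. By Proposition \ref{existence}, $u$ exists and $\partial_\nu u=-\abs{\nabla u}$ on $\Sigma$. For $\lambda=1$, the choice \eqref{cj} makes the right hand side of \eqref{flux2} vanish, and the flux formulas become
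\begin{equation}\label{two}
\int_\Sigma f\abs{\nabla u}\dd\sigma=R\int_\Sigma f\dd\sigma,\qquad
\DD_\Omega(u)=\int_\Sigma f\abs{\nabla u}\left(\frac{n-1}{n}-\HH\abs{\nabla u}\right)\dd\sigma.
\end{equation}
The first of them implies
\[
\overline\HH\int_\Sigma f(R-\abs{\nabla u})^2\dd\sigma=\int_\Sigma f\abs{\nabla u}\left(\overline\HH\abs{\nabla u}-\frac{n-1}{n}\right)\dd\sigma.
\]
Adding the second one gives the equality in \eqref{main-id}. The inequality holds because $Q\geq0$.

If $\HH\geq\overline\HH$, both summands in the middle of \eqref{main-id} vanish. Thus $A=0$ on $\overline\Omega$ and $\abs{\nabla u}=R$ on $\Sigma$. Since $u=0$ on $\Sigma$, formulas \eqref{T2} and \eqref{AT} give $-R\,\hh=\nabla\nabla u=-g/n$ on $T\Sigma$. Hence $\hh=g/(nR)$ there, and $\HH=\overline\HH$.
\end{proof}

\begin{remark}[The normalization of $c_j$]\label{factor}
For arbitrary positive $c_j$, the same proof shows that the middle term of \eqref{main-id} minus the last one equals $\sum_{j\in J}c_j(c_jb_j-\frac{n-1}{n}a_j)$. For the value $c_j=a_j/b_j$ printed in the arXiv version of \cite{FP}, this is $\sum_{j\in J}a_j^2/(nb_j)$, which is positive unless $J=\emptyset$. The statement there must therefore be read with \eqref{cj}, which is also the value that produces the cancellation of the horizon terms used in its proof.
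\end{remark}

The same two formulas also contain the Heintze-Karcher inequality of \cite[Theorem 3.6]{FP}, together with its deficit.

\begin{theorem}[Heintze-Karcher inequality]
Let $(M,g)$ be substatic with potential $f$ and horizon boundary, and let $\Sigma$ be strictly mean-convex and homologous to $N_J$. With $\Omega$, $c_j$ and $u$ as in Theorem \ref{main},
\begin{multline*}
\frac{n-1}{n}\int_\Sigma\frac f\HH\dd\sigma-\int_\Omega f\dd\mu-\sum_{j\in J}c_ja_j\\
=\frac{n}{n-1}\left[\DD_\Omega(u)+\int_\Sigma\frac f\HH\left(\frac{n-1}{n}-\HH\abs{\nabla u}\right)^2\dd\sigma\right]\geq0.
\end{multline*}
If the left hand side is zero, then $\Sigma$ is totally umbilical.
\end{theorem}
\begin{proof}
The hypothesis of Theorem \ref{main} is satisfied by $\Sigma$ itself. By the second formula in \eqref{two}, the square bracket equals
\[
\frac{n-1}{n}\int_\Sigma\frac f\HH\left(\frac{n-1}{n}-\HH\abs{\nabla u}\right)\dd\sigma,
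\]
and the first formula, with \eqref{RH}, gives the identity. If the bracket vanishes, then $A=0$ on $\overline\Omega$ and $\abs{\nabla u}=(n-1)/(n\HH)>0$ on $\Sigma$. As before, \eqref{T2} and \eqref{AT} yield $\hh=g/(n\abs{\nabla u})$ on $T\Sigma$.
\end{proof}

\begin{thebibliography}{BFP23}

\bibitem[Ale62]{Ale} A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem[BFP23]{BFP} S.~Borghini, M.~Fogagnolo and A.~Pinamonti, \emph{The equality case in the substatic Heintze-Karcher inequality}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2307.04253.

\bibitem[Bre13]{Bre} S.~Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem[BX26]{BX} J.~Bai and C.~Xia, \emph{Alexandrov's theorem in the anti-Gaussian space: a Reilly-formula approach}, arXiv:2611.06406 (2026).

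\bibitem[FP22]{FP} M.~Fogagnolo and A.~Pinamonti, \emph{New integral estimates in substatic Riemannian manifolds and the Alexandrov Theorem}, J. Math. Pures Appl. \textbf{163} (2022), 299--317; arXiv:2105.04672.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[Gui26]{Gui} F.~Guimar\~aes, \emph{Congruence theorems for capillary hypersurfaces and a substatic Heintze--Karcher inequality}, arXiv:2609.23304 (2026).

\bibitem[LX17]{LX17} J.~Li and C.~Xia, \emph{An integral formula for affine connections}, J. Geom. Anal. \textbf{27} (2017), 2539--2556.

\bibitem[LX19]{LX19} J.~Li and C.~Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. \textbf{113} (2019), 493--518.

\bibitem[MP19]{MP} R.~Magnanini and G.~Poggesi, \emph{On the stability for Alexandrov's Soap Bubble theorem}, J. Anal. Math. \textbf{139} (2019), 179--205.

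\bibitem[Rei77]{Rei77} R.~C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem[Rei82]{Rei82} R.~C. Reilly, \emph{Mean curvature, the Laplacian, and soap bubbles}, Amer. Math. Monthly \textbf{89} (1982), 180--188, 197--198.

\bibitem[Sch88]{Sch} R.~Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. \textbf{41} (1988), 317--392.

\bibitem[Wei71]{Wei} H.~F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

\end{thebibliography}

\end{document}
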